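\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\asdim}{asdim}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\cP}{\mathcal P}
\newcommand{\act}{\curvearrowright}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Asymptotic dimension of commutative monoid actions\\ without fiber bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
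\begin{abstract}
An arbitrary action of a finitely generated commutative monoid has finite
asymptotic dimension exactly when certain graphs attached to it have finite
chromatic number, and then its dimension is at most the rank. The same holds
for the Borel asymptotic dimension of countable-to-one actions. Every
$\NN^d$-action has dimension growth $O(s^{d-1})$, and a finite-to-one action
attains this rate. In particular, two commuting finite-to-one maps can
generate a graph of infinite asymptotic dimension. This answers the
unrestricted form of a question of Shinko, Weilacher and Yu.
\end{abstract}

\section{Introduction}

An action of a monoid $M$ on a set $X$ generates the \emph{orbit equivalence
relation} $E_M^X$, the least one that identifies each $x$ with each $mx$. A
Borel equivalence relation is \emph{hyperfinite} if an increasing sequence of
Borel equivalence relations with finite classes exhausts it. A well-known
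problem asks whether $E_M^X$ is hyperfinite whenever $M$ is countable and
commutative and acts by countable-to-one Borel maps.

In \cite{DJK}, Dougherty, Jackson and Kechris settled the case of one map. In
\cite{GJ}, Gao and Jackson settled the case of abelian groups. In
\cite{CJMST}, Conley, Jackson, Marks, Seward and Tucker-Drob introduced Borel
asymptotic dimension, which has become the main tool for such results. In
\cite{SWY}, Shinko, Weilacher and Yu settled the case in which every map has
fibers of bounded size. In \cite{BILV}, Bursics, Imolay-Kocsis, Lyons and
Vidny\'anszky showed that the analogous statement for uncountable fibers,
hypersmoothness, is false.

Shinko, Weilacher and Yu asked whether every action of a finitely generated
commutative monoid has finite asymptotic dimension, with or without the
assumption that it is bounded-to-one, see \cite[Question~1.8]{SWY}. In
\cite{Wang}, Ruijun Wang answered the bounded-to-one form, with the bound
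$(3^{r+1}-3)/2$ in rank $r$. That form is also treated by Wang, Yu and Zhu in
\cite{WYZ}. For unbounded fibers, Greb\'ik and Higgins characterized finite
Borel asymptotic dimension for one map by a marker condition \cite{GH}.
Related conditions for several commuting maps are studied in
\cite{GHZ,Strong}.

Here we treat all actions, with no assumption on fibers or freeness. Let $M$
be a finitely generated commutative monoid. Its \emph{rank} is the
torsion-free rank of its group completion. Fix a finite generating set, let
$h$ be the sum of the generators, and let $\rho$ be the path metric of the
Schreier graph of an action $M\act X$. For $s,n\in\NN$, the \emph{conflict
graph} $G_{s,n}$ has vertex set $X$, and joins $x$ to $y$ when
\[
 \rho(x,y)\le s\quad\text{and}\quad (nh)x\ne(nh)y.
\]

\begin{theorem}\label{thm:main}
Let $M$ be a finitely generated commutative monoid of rank $r$. For any action
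$M\act X$, the following are equivalent:
\begin{enumerate}[label=(\roman*),itemsep=0.1em,topsep=0.3em]
\item $\asdim(M\act X)<\infty$.
\item $\asdim(M\act X)\le r$.
\item For every $s$ there is $n$ such that $G_{s,n}$ has finite chromatic
number.
\end{enumerate}
\end{theorem}

Thus no value strictly between the rank and infinity occurs. The Borel
version reads as follows.

\begin{theorem}\label{thm:borel}
Suppose in addition that the action is Borel and countable-to-one. Then
$\asdim_B(M\act X)$ is finite if and only if for every $s$ there is $n$ such
that $G_{s,n}$ has finite Borel chromatic number. In that case
\[
 \asdim_B(M\act X)=\asdim(M\act X)\le r.
\]
\end{theorem}

For a bounded-to-one action, $G_{s,0}$ has bounded degree, so both chromatic
conditions hold, the Borel one by \cite{KST}. The two theorems therefore
contain the results of \cite{Wang}, with the bound $r$. We claim no novelty for
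the bounded-to-one case.

An increasing union of locally finite Borel graphs of finite Borel asymptotic
dimension is hyperfinite \cite[Theorem~7.3]{CJMST}. This gives a purely
chromatic test for hyperfiniteness.

\begin{corollary}\label{cor:hyperfinite}
Let $M\act X$ be a finite-to-one Borel action of a countable commutative
monoid. If every finitely generated submonoid satisfies the chromatic
condition of Theorem~\ref{thm:borel}, then $E_M^X$ is hyperfinite.
\end{corollary}

The infinite alternative in Theorem~\ref{thm:main} does occur, and we find the
exact order of the worst case. Let $\mu_X(s)$ be the least $m$ for which $X$
has a uniformly bounded partition with every ball of radius $s$ meeting at
most $m$ parts. If $\asdim X\le n$, then $\mu_X(s)\le n+1$ for all $s$.

\begin{theorem}\label{thm:growth}
Let $d\ge1$, and use the standard generators of $\NN^d$. Every action
$\NN^d\act X$ satisfies
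\[
 \mu_X(s)\le 2d(2s+1)^{d-1}\qquad(s\ge1),
\]
and some finite-to-one action satisfies
\[
 \mu_X(s)\ge\binom{s+d-1}{d-1}\qquad(s\ge1).
\]
\end{theorem}

For $d\ge2$ the second action has infinite asymptotic dimension. So the
unrestricted form of \cite[Question~1.8]{SWY} has a negative answer, even for
locally finite Schreier graphs.

These results settle the dimension question. They fall short of the
hyperfiniteness problem in the first paragraph, which we leave open even for
two commuting finite-to-one maps.

The decomposition into collision sets and the greedy marker rule are taken
from \cite{Wang}. Replacing its induction on rank by an induction on subgroups
avoids the passage to a quotient space, and leaves a finite coloring as the
only input. The charts of Section~\ref{sec:charts} then lower any finite bound
to the rank. The example in Theorem~\ref{thm:growth} is a relative of the
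classical shift graphs, and its use of Ramsey theory is a finite counterpart
of that in \cite{BILV}.

\section{Preliminaries}

Choose $d\ge1$ generators of $M$ and lift the action to $\NN^d$. This does not
change the Schreier graph, and now $h=(1,\ldots,1)$. Let $\Lambda_0$ be the
kernel of $\ZZ^d\to M^{\gp}$, so that $\ZZ^d/\Lambda_0$ has rank $r$. We write
$|a|$ for the $\ell^1$-norm and $\norm a$ for the $\ell^\infty$-norm, and put
\[
 Q_n=\{a\in\NN^d:\norm a\le n\}.
\]
The metric $\rho$ is infinite between different components. Subsets of $X$
always carry the restriction of $\rho$. An \emph{$s$-chain} is a finite
sequence in which consecutive points are within distance $s$. The
\emph{$s$-components} of $Y\subseteq X$ are the classes of the relation of
being joined by an $s$-chain in $Y$.

\begin{definition}
A coloring of $Y\subseteq X$ is \emph{$(s,D)$-bounded} if the endpoints of
every monochromatic $s$-chain in $Y$ are within distance $D$. It is
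\emph{$s$-bounded} if this holds for some finite $D$. We have $\asdim Y\le n$
if $Y$ has an $s$-bounded $(n+1)$-coloring for every $s$. Requiring the
colorings to be Borel defines $\asdim_B Y$.
\end{definition}

By the \emph{Borel setting} we mean that the action is Borel and
countable-to-one, all sets and colorings in a statement are Borel, and
$\asdim$ is replaced by $\asdim_B$. There the Lusin--Novikov theorem shows that
forward images of Borel sets are Borel, and that quantifying over the points
of an orbit preserves Borelness. We use this without further comment.
Everything in this section and the next two holds both classically and in the
Borel setting.

\begin{lemma}[Common futures, \cite{Wang}]\label{lem:future}
We have $\rho(x,y)=\min\{|a|+|b|:a,b\in\NN^d,\ ax=by\}$. Consequently,
\begin{equation}\label{eq:window}
 \rho(x,y)\le n\quad\Longrightarrow\quad (nh)y\in Q_{2n}x.
\end{equation}
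Also, $\asdim A\le\asdim cA$ for all $A\subseteq X$ and $c\in\NN^d$.
\end{lemma}

\begin{proof}
If $ax=by$, then $\rho(x,y)\le|a|+|b|$. Given a path from $x$ to $y$, let $a$ be
the sum of the generators that it traverses forward, and $b$ the sum of those
that it traverses backward. Induction on the length, using commutativity,
gives $ax=by$. This proves the formula.

If $ax=by$ and $|a|+|b|\le n$, then $nh-b\in\NN^d$ and $(nh)y=(a+nh-b)x$, which
is \eqref{eq:window}. Finally, $x\mapsto cx$ moves points by at most $|c|$. So an
$(s+2|c|,D)$-bounded coloring of $cA$ pulls back to an $(s,D+2|c|)$-bounded
coloring of $A$.
\end{proof}

The next lemma is the standard union argument in quantitative form.

\begin{lemma}[Unions]\label{lem:union}
If $A$ has an $(s,D)$-bounded $k$-coloring and $B$ has a $(D+2s,D')$-bounded
$k$-coloring, then $A\cup B$ has an $(s,D'+2D+2s)$-bounded $k$-coloring. In
particular, a finite union of sets of asymptotic dimension at most $n$ has
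asymptotic dimension at most $n$.
\end{lemma}

\begin{proof}
Use the first coloring on $A$ and the second on $B\setminus A$. Consider a
monochromatic $s$-chain, which we may assume meets $B\setminus A$. Each run of
consecutive points in $A$ has its ends within distance $D$. The points of the
chain in $B\setminus A$ therefore form a $(D+2s)$-chain, whose ends are within
distance $D'$. These ends are within distance $D+s$ of the ends of the
original chain.
\end{proof}

\section{Uniform cancellation and induction on subgroups}\label{sec:induction}

Let $\Lambda\le\ZZ^d$. A \emph{$\Lambda$-set} is a forward-invariant set
$Y\subseteq X$ such that $ay=by$ whenever $y\in Y$, $a,b\in\NN^d$ and
$a-b\in\Lambda$. A point $y$ of a $\Lambda$-set is \emph{$N$-free} if,
conversely,
\[
 a,b\in Q_N\ \text{ and }\ ay=by\quad\Longrightarrow\quad a-b\in\Lambda.
\]

The following lemma is derived in \cite{Wang} from the Hilbert basis theorem.
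We include a direct proof.

\begin{lemma}[Uniform cancellation]\label{lem:cancel}
Let $A\subseteq X$ be forward invariant, and suppose that $p_ix=q_ix$ for all
$x\in A$ and $1\le i\le k$. Let $\Lambda$ be generated by the vectors
$v_i=p_i-q_i$. Then $cA$ is a $\Lambda$-set for some $c\in\NN^d$.
\end{lemma}

\begin{proof}
Put $C=\sum_i(\norm{p_i}+\norm{q_i})$ and $c=2Ch$. The set $cA$ is forward
invariant. Let $a,b\in\NN^d$ with $a-b=\sum_in_iv_i$. After exchanging some
$p_i$ with $q_i$, we may assume that all $n_i\ge0$.

Walk from $b$ to $a$ in $\ZZ^d$, adding the $j$th copy of $v_i$ at time
$j/n_i$ and breaking ties arbitrarily. A point $z$ visited at time $t$ has the
form $b+\sum_im_iv_i$ with $|m_i-tn_i|\le1$. So $z$ is within
$\ell^\infty$-distance $C$ of the nonnegative vector $(1-t)b+ta$. Hence
$z+c-q_i\in\NN^d$ for every $i$. For $x\in A$ we get
\[
 (z+c)x=(z+c-q_i)(q_ix)=(z+c-q_i)(p_ix)=(z+v_i+c)x.
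\]
Thus $(z+c)x$ is constant along the walk, and $a(cx)=b(cx)$.
\end{proof}

\begin{proposition}[Reduction to locally free points]\label{prop:reduce}
Let $n\in\NN$. Suppose that for every subgroup $\Lambda\supseteq\Lambda_0$,
every $\Lambda$-set $Y\subseteq X$ and every $s$, there is $N$ such that the set
of $N$-free points of $Y$ has an $s$-bounded $(n+1)$-coloring. Then
$\asdim X\le n$.
\end{proposition}

\begin{proof}
We first show that $\asdim Y\le n$ for every $\Lambda$-set $Y$ with
$\Lambda\supseteq\Lambda_0$. Otherwise, since subgroups of $\ZZ^d$ satisfy the
ascending chain condition, there is a counterexample $Y$ with $\Lambda$
maximal.

For $p,q\in\NN^d$ with $p-q\notin\Lambda$, consider the collision set
\[
 A_{p,q}=\{y\in Y:py=qy\}.
\]
It is forward invariant. It satisfies the relation $(p,q)$, and also finitely
many relations whose differences generate $\Lambda$. By
Lemma~\ref{lem:cancel}, some forward image of $A_{p,q}$ is a
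$(\Lambda+\ZZ(p-q))$-set. Maximality of $\Lambda$ and Lemma~\ref{lem:future}
give $\asdim A_{p,q}\le n$.

Fix $s$ and take $N$ from the hypothesis. The set $Z$ of $N$-free points of $Y$
has an $(s,D)$-bounded $(n+1)$-coloring for some $D$. The set $Y\setminus Z$ is
a finite union of collision sets, so it has a $(D+2s)$-bounded
$(n+1)$-coloring. By Lemma~\ref{lem:union}, $Y$ has an $s$-bounded
$(n+1)$-coloring. As $s$ was arbitrary, this contradicts the choice of $Y$.

The group $\Lambda_0$ is generated by the differences $p-q$ for which $p$ and
$q$ have the same image in $M$, hence by finitely many of them. By
Lemma~\ref{lem:cancel}, some $cX$ is a $\Lambda_0$-set. Therefore
$\asdim X\le\asdim cX\le n$.
\end{proof}

When a $\Lambda$-set $Y$ is fixed, we use the following notation. Let
$\Gamma=\ZZ^d/\Lambda$, which may have torsion. We write elements of $\ZZ^d$ and
their images in $\Gamma$ with the same letters. The image $P$ of $\NN^d$ in
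$\Gamma$ acts on $Y$. For $g\in\Gamma$, let $\norm g$ be the least norm of a
representative, and put $C_R=\{g\in\Gamma:\norm g\le R\}$. Then
\begin{equation}\label{eq:positive}
 Rh+C_R\text{ is the image of }Q_{2R},\text{ so it lies in }P.
\end{equation}

\section{Conflict graphs and markers}\label{sec:markers}

\begin{lemma}[Necessity of the chromatic condition]\label{lem:necessary}
If $X$ has an $(s,D)$-bounded $k$-coloring, then $G_{s,D}$ has a proper coloring
with $k(2D+1)^d$ colors.
\end{lemma}

\begin{proof}
Let $V_x$ be the $s$-component of $x$ in its color class. By
\eqref{eq:window}, the set $(Dh)V_x$ lies in $Q_{2D}x$, so it has at most
$(2D+1)^d$ points. Fix a linear order on $X$, Borel in the Borel setting. Label
$x$ by its color together with the position of $(Dh)x$ in $(Dh)V_x$.

Suppose that $x$ and $y$ are adjacent in $G_{s,D}$ and have the same color.
Then $V_x=V_y$ and $(Dh)x\ne(Dh)y$, so their positions differ.
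\end{proof}

\begin{lemma}[Markers]\label{lem:markers}
Suppose that for every $s$ some $G_{s,n}$ has a finite proper coloring. Let $Y$
be a $\Lambda$-set and let $L\ge1$. There are $N,B\in\NN$ and a map $f:Y\to Y$
such that $\rho(y,f(y))\le B$ for all $y\in Y$, and
\[
 \bigl|f[B_Y(x,L)]\bigr|\le3^d\qquad\text{for every $N$-free }x\in Y.
\]
In the Borel setting $f$ is Borel.
\end{lemma}

\begin{proof}
Put $R=2L$. Choose $n$ and a proper coloring $\kappa:X\to\{1,\ldots,q\}$ of
$G_{2dR,n}$. Put $W=2R(q+1)$ and $N=n+2W$.

\paragraph{The rule.}
For any labeling $\gamma:\Gamma\to\{1,\ldots,q\}$, define $S_0=\emptyset$ and
\[
 S_i=S_{i-1}\cup\{g:\gamma(g)=i\text{ and }(g+C_{2R})\cap S_{i-1}=\emptyset\}.
\]
Let $S(\gamma)=S_q$. This construction commutes with translations. The set
$S(\gamma)$ meets every translate of $C_{2R}$, and two of its points within
distance $2R$ must have the same label.

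By induction on $i$, whether $g\in S_i$ depends only on the labels in
$g+C_{2R(i-1)}$. So the nonempty set $S(\gamma)\cap C_{2R}$ is determined by
$\gamma|_{C_W}$. Let $v(\gamma|_{C_W})$ be its least element in a fixed order of
$C_{2R}$. For $y\in Y$, using \eqref{eq:positive}, define
\[
 \gamma_y(g)=\kappa((Wh+g)y)\quad(g\in C_W),\qquad
 f_0(y)=(Wh+v(\gamma_y))y.
\]
Set $f(y)=f_0((Lh)y)$. This map moves points by at most $B=d(L+2W)$.

\paragraph{The count.}
Let $x$ be $N$-free. Put $\gamma(g)=\kappa((Wh+g)x)$ when $Wh+g\in P$, and
$\gamma(g)=1$ otherwise. If $y\in B_Y(x,L)$, then \eqref{eq:window} gives
$a\in Q_R$ with $(Lh)y=ax$. We have $\gamma_{ax}(g)=\gamma(a+g)$ for
$g\in C_W$. Hence
\[
 f(y)=(Wh+a+v(\gamma_{ax}))x,\qquad
 a+v(\gamma_{ax})\in S(\gamma)\cap C_{3R}.
\]
It remains to show that $|S(\gamma)\cap C_{3R}|\le3^d$.

Let $g,g'\in C_{3R}\subseteq C_W$ be distinct, with $\norm{g-g'}\le2R$. Put
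$z=(Wh+g)x$ and $z'=(Wh+g')x$. Represent $g-g'$ by a vector $w$ of norm at most
$2R$, with positive and negative parts $w^+,w^-$. Then $w^-z=w^+z'$, so
$\rho(z,z')\le2dR$. Since $x$ is $N$-free, $(nh)z\ne(nh)z'$. Thus $z$ and $z'$
are adjacent in $G_{2dR,n}$, and $\gamma(g)\ne\gamma(g')$. So $g$ and $g'$ are not
both in $S(\gamma)$.

The set $C_{3R}$ is covered by the images of $3^d$ cubes of side $2R$. Each
image contains at most one point of $S(\gamma)$.
\end{proof}

The passage from the map $f$ to a coloring is the argument of \cite{CJMST},
also used in \cite{Wang}.

\begin{proposition}[Sufficiency of the chromatic condition]\label{prop:finite}
If for every $s$ some $G_{s,n}$ has a finite proper coloring, then
$\asdim X\le3^d-1$.
\end{proposition}

\begin{proof}
We verify the hypothesis of Proposition~\ref{prop:reduce}. Fix a $\Lambda$-set
$Y$ and $s\ge1$. Put $m=3^d$ and apply Lemma~\ref{lem:markers} with $L=ms$. For
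an $N$-free point $x$, the $m+1$ sets
\[
 F_i(x)=f[B_Y(x,is)]\qquad(0\le i\le m)
\]
are nested, nonempty and of size at most $m$. Color $x$ by the least $i<m$ with
$F_i(x)=F_{i+1}(x)$.

If $x$ and $y$ have color $i$ and $\rho(x,y)\le s$, then
$F_i(x)\subseteq F_{i+1}(y)=F_i(y)$. By symmetry $F_i(x)=F_i(y)$. So $F_i$ is
constant along every $s$-chain of color $i$. For the endpoints $x,y$ of such a
chain we get $f(x)\in F_i(y)$, whence $\rho(x,y)\le2B+L$.
\end{proof}

\section{From a finite bound to the rank}\label{sec:charts}

Fix a $\Lambda$-set $Y$ with $\Lambda\supseteq\Lambda_0$. The abelian group
$\Gamma$ has rank at most $r$, so its asymptotic dimension is at most $r$. For
each $t$, fix a $(t,\beta(t))$-bounded $(r+1)$-coloring of $\Gamma$, with
$\beta(t)\in\NN$. Put
\[
 \delta(t)=4d(\beta(t)+t).
\]
The point of the next lemma is that $\delta$ does not depend on $D$.

\begin{lemma}[Charts]\label{lem:chart}
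Let $V\subseteq Y$ have diameter at most $D$ and contain a $(2D+\sigma)$-free
point. For every $t\le\sigma$, the set $V$ has a $(t,\delta(t))$-bounded
$(r+1)$-coloring.
\end{lemma}

\begin{proof}
Let $x_0\in V$ be $(2D+\sigma)$-free. By \eqref{eq:window}, for each $x\in V$
there is $a_x\in Q_{2D}$ with $(Dh)x=a_xx_0$. Let $\varphi(x)$ be the image of
$a_x$ in $\Gamma$.

Suppose that $x,y\in V$ and $ax=by$, where $|a|+|b|\le t$. Applying $Dh$ gives
$(a+a_x)x_0=(b+a_y)x_0$. Both vectors lie in $Q_{2D+\sigma}$, so
\begin{equation}\label{eq:chart}
 \varphi(x)+a=\varphi(y)+b\quad\text{in }\Gamma.
\end{equation}
In particular, $\varphi$ sends $t$-chains to $t$-chains. Give $x$ the color of
$\varphi(x)$.

Let $x_1,\ldots,x_k$ be a monochromatic $t$-chain in $V$. Then
$\norm{\varphi(x_j)-\varphi(x_1)}\le\beta(t)$ for every $j$. Put
$T=\beta(t)+t$ and
\[
 c_j=Th+\varphi(x_1)-\varphi(x_j)\in P.
\]
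We show that the point $c_jx_j$ does not depend on $j$. Choose $a,b$ with
$ax_j=bx_{j+1}$ and $|a|+|b|\le t$. We have $c_j-a\in Th+C_T\subseteq P$, and
\eqref{eq:chart} gives $c_j-a+b=c_{j+1}$. Therefore
\[
 c_jx_j=(c_j-a)(ax_j)=(c_j-a)(bx_{j+1})=c_{j+1}x_{j+1}.
\]
Thus $c_1x_1=c_kx_k$. Both $c_1$ and $c_k$ have representatives in $Q_{2T}$, so
$\rho(x_1,x_k)\le4dT=\delta(t)$.
\end{proof}

\begin{lemma}[Patching]\label{lem:patch}
Let $m,s\ge1$, and let $\eta:\NN\to\NN$ be any function. There is $\sigma$ with
the following property. Suppose that $Z=Z_1\cup\cdots\cup Z_m$, and that every
$\sigma$-component of every $Z_i$ has a $(t,\eta(t))$-bounded $k$-coloring for
every $t\le\sigma$. Then $Z$ has an $s$-bounded $k$-coloring.

This coloring is Borel if the $Z_i$ are Borel and, for each $i$ and $t$, the
colorings of the components together form a Borel coloring of $Z_i$.
\end{lemma}

\begin{proof}
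Put $D_0=0$, and for $1\le i\le m$ put
\[
 t_i=D_{i-1}+2s,\qquad D_i=\eta(t_i)+2D_{i-1}+2s.
\]
Let $\sigma=\max_it_i$. A $t_i$-chain in $Z_i$ stays in one $\sigma$-component,
so $Z_i$ has a $(t_i,\eta(t_i))$-bounded $k$-coloring. By
Lemma~\ref{lem:union} and induction, $Z_1\cup\cdots\cup Z_i$ has an
$(s,D_i)$-bounded $k$-coloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (i) and (iii) are equivalent by Lemma~\ref{lem:necessary} and
Proposition~\ref{prop:finite}, and (ii) implies (i).

Assume (i), say $\asdim X\le m-1$. We verify the hypothesis of
Proposition~\ref{prop:reduce} with $n=r$. Fix $\Lambda\supseteq\Lambda_0$, a
$\Lambda$-set $Y$ and $s\ge1$. Take $\sigma$ from Lemma~\ref{lem:patch} for $m$,
$s$ and the function $\delta$. Choose a $(\sigma,D)$-bounded $m$-coloring of
$X$, and put $N=2D+\sigma$.

Let $Z$ be the set of $N$-free points of $Y$, and let $Z_1,\ldots,Z_m$ be its
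color classes. Their $\sigma$-components have diameter at most $D$, so
Lemma~\ref{lem:chart} applies to each of them. By Lemma~\ref{lem:patch}, $Z$ has
an $s$-bounded $(r+1)$-coloring. This proves (ii).
\end{proof}

\begin{remark}[Order of the choices]
The function $\delta$ depends only on $\Lambda$. It determines $\sigma$, then
$\sigma$ determines $D$, and the freeness radius $N$ is chosen last. Increasing
$N$ only adds finitely many collision sets, which
Proposition~\ref{prop:reduce} absorbs without new colors.
\end{remark}

For locally finite graphs, the equality in Theorem~\ref{thm:borel} is a
general theorem of \cite{CJMST}. With countable fibers, bounded sets may be
infinite, so we supply the necessary selection.

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
The equivalence follows from Lemma~\ref{lem:necessary} and
Proposition~\ref{prop:finite} in the Borel setting.

Suppose that $\asdim_BX\le m-1$. Put $k=\asdim X+1$, which is at most $r+1$ by
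Theorem~\ref{thm:main}. Choose $\eta$ so that $X$ has a $(t,\eta(t))$-bounded
$k$-coloring for every $t$, not necessarily Borel. Given $s$, take $\sigma$ from
Lemma~\ref{lem:patch}. Let $Z_1,\ldots,Z_m$ be the classes of a Borel
$(\sigma,D)$-bounded coloring of $X$.

Fix $i$ and $t\le\sigma$, and let $V$ be a $\sigma$-component of $Z_i$. By
\eqref{eq:window}, the set $(Dh)V$ is finite. Its least element $z_V$, in a
fixed Borel linear order, is a Borel function of any point of $V$. The
Lusin--Novikov theorem enumerates the orbit of $z_V$ in a way that is Borel in
$z_V$. This orbit contains $V$, so we obtain an enumeration of $V$ that depends
only on $V$.

The $(t,\eta(t))$-bounded $k$-colorings of $V$ form a nonempty closed subset of
$\{1,\ldots,k\}^V$. Choose its lexicographically least member. By compactness,
a finite partial coloring extends to a member of this set exactly when it
extends to a $(t,\eta(t))$-bounded coloring of every larger finite subset of
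$V$. That condition is Borel. So the chosen colorings form a Borel coloring of
$Z_i$, and Lemma~\ref{lem:patch} gives a Borel $s$-bounded $k$-coloring of $X$.
\end{proof}

\begin{remark}[Both Borel alternatives occur]
The shift $x\mapsto x\setminus\{\min x\}$ on infinite subsets of $\NN$ is
finite-to-one. Its graph is a forest of infinite Borel chromatic number
\cite{KST}, and it equals $G_{1,n}$ for every $n$. So its asymptotic dimension
is $1$ and its Borel asymptotic dimension is infinite. It is hyperfinite by
\cite{DJK}. The hypothesis of Corollary~\ref{cor:hyperfinite} is therefore not
necessary.
\end{remark}

\section{The sharp growth rate}\label{sec:growth}

We use the finite canonical Ramsey theorem.

\begin{lemma}[Erd\H os--Rado, \cite{ER}]\label{lem:canonical}
For all $k\le\ell$ there is $N$ with the following property. For every
equivalence relation on the increasing $k$-tuples from $\{1,\ldots,N\}$, there
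are a set $H$ of size $\ell$ and a set $I\subseteq\{1,\ldots,k\}$ such that two
increasing $k$-tuples from $H$ are equivalent exactly when they agree in all
positions in $I$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We first note that the graph of a single map $T:X\to X$ has asymptotic
dimension at most $1$. Indeed, if $x$ and $y$ are adjacent in its conflict graph
$G_{s,s}$, then $T^sx\ne T^sy$, and one of these two points is the image of the
other under some $T^j$ with $1\le j\le s$. So $T^s$ is a homomorphism from
$G_{s,s}$ to a graph generated by $s$ functions. Every finite subgraph of that
graph has a vertex of degree at most $2s$. By compactness the graph is
$(2s+1)$-colorable, and Theorem~\ref{thm:main} applies.

\paragraph{The upper bound.}
Let $Tx=hx$. Take a $(2s,D)$-bounded $2$-coloring for the metric of $T$, and let
$\cP$ be the partition into monochromatic $2s$-components for that metric. Its
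parts have $\rho$-diameter at most $dD$. Each segment
$\{z,Tz,\ldots,T^{2s}z\}$ meets at most two parts.

Pull $\cP$ back along $T^s$. The resulting partition is uniformly bounded. By
\eqref{eq:window}, the map $T^s$ sends $B_X(x,s)$ into $Q_{2s}x$. This set is
covered by the segments starting at the points $ax$, where $a\in Q_{2s}$ has a
zero coordinate. There are at most $d(2s+1)^{d-1}$ such $a$, which gives the
upper bound.

\paragraph{The example.}
Order $\NN^d$ lexicographically; this order is translation invariant. Put
\[
 \Delta_n=\{a\in\NN^d:|a|<n\},
\]
so that $\Delta_0=\emptyset$. A \emph{word of level $n$} is a strictly
increasing map $w:\Delta_n\to\NN$. For $b\in\NN^d$, let $bw$ be the word of level
$\max(n-|b|,0)$ given by
\[
 (bw)(a)=w(a+b).
\]
This defines an action of $\NN^d$. Let $X_N$ be the set of words of all levels
with values in $\{1,\ldots,N\}$, and let $X$ be the disjoint union of the $X_N$,
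each with its own empty word. Every $X_N$ is finite and forward invariant, so
the action on $X$ is finite-to-one.

\paragraph{The lower bound.}
Let $\cP$ be a partition of $X$ into sets of diameter at most $D$, and fix $s$.
Put
\[
 n=D+1,\qquad k=|\Delta_n|,\qquad \ell=\max(2k,|\Delta_{n+s}|).
\]
Take $N$ from Lemma~\ref{lem:canonical}. The words of level $n$ in $X_N$ are
the increasing $k$-tuples from $\{1,\ldots,N\}$. So there are $H$ of size $\ell$
and $I\subseteq\Delta_n$ such that two such words with values in $H$ lie in the
same part exactly when they agree on $I$.

Since $\ell\ge2k$, two of these words have disjoint ranges. Their only common
future is the empty word, so by Lemma~\ref{lem:future} their distance is
$2n>D$. They lie in different parts. Hence $I$ contains some position $a$.

Now take a word $w\in X_N$ of level $n+s$ with values in $H$. For $|b|=s$, the
word $bw$ has level $n$ and lies in $B_X(w,s)$. The values $(bw)(a)=w(a+b)$ are
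distinct for distinct $b$, so these words lie in distinct parts. Their number
is $\binom{s+d-1}{d-1}$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BILV}
B.~Bursics, A.~Imolay-Kocsis, C.~Lyons and Z.~Vidny\'anszky,
\emph{Non-hypersmoothness of commuting functions and Borel cohomology},
arXiv:2612.04544.

\bibitem{CJMST}
C.~Conley, S.~Jackson, A.~Marks, B.~Seward and R.~Tucker-Drob,
\emph{Borel asymptotic dimension and hyperfinite equivalence relations},
Duke Math. J. \textbf{172} (2023), 3175--3226.

\bibitem{DJK}
R.~Dougherty, S.~Jackson and A.~S. Kechris,
\emph{The structure of hyperfinite Borel equivalence relations},
Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem{ER}
P.~Erd\H os and R.~Rado, \emph{A combinatorial theorem},
J. London Math. Soc. \textbf{25} (1950), 249--255.

\bibitem{GHZ}
S.~Gao, X.~Hu and J.~Zou,
\emph{Borel graphs generated by commuting functions}, arXiv:2608.15422.

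\bibitem{GJ}
S.~Gao and S.~Jackson,
\emph{Countable abelian group actions and hyperfinite equivalence relations},
Invent. Math. \textbf{201} (2015), 309--383.

\bibitem{GH}
J.~Greb\'ik and C.~Higgins,
\emph{Complexity of finite Borel asymptotic dimension}, preprint, 2024.

\bibitem{KST}
A.~S. Kechris, S.~Solecki and S.~Todorcevic, \emph{Borel chromatic numbers},
Adv. Math. \textbf{141} (1999), 1--44.

\bibitem{SWY}
F.~Shinko, F.~Weilacher and J.~Yu,
\emph{Hyperfiniteness of bounded-to-one actions of commutative monoids},
arXiv:2608.18439.

\bibitem{Strong}
\emph{Strong Borel asymptotic dimension and commuting function graphs},
arXiv:2612.49509.

\bibitem{WYZ}
J.~Wang, J.~Yu and J.~Zhu,
\emph{Asymptotic dimension of commutative monoid actions}, arXiv:2609.26954.

\bibitem{Wang}
R.~Wang,
\emph{Finite Borel asymptotic dimension of bounded-to-one commutative monoid
actions}, arXiv:2609.17177.

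\end{thebibliography}
\end{document}
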